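\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\pt}{\widetilde{\psi}}
\newtheorem{stage}{Stage}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-\baselineskip}%
{0.5\baselineskip}{\bfseries\normalsize\centering}}
\makeatother

\begin{document}

\begin{center}
{\LARGE\textbf{Everettian rationality with limited means:\\[3pt]
the exact scope of Deutsch's theorem}}

\vspace{0.4cm}
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
Deutsch's derivation of the Born rule, like its later refinements, supposes that an agent can split a branch in any proportions whatever. That supposition is removed here. For any set of quantum gates containing classical reversible logic, a sign flip and a gate which creates superpositions, all value functions obeying a weakened form of Deutsch's axioms are determined. They maximize expected utility with respect to an algebraic conjugate of the Born weights. No continuity is assumed. A necessary and sufficient condition for the axioms to force the Born rule follows, and for finite gate sets it is a condition on a number field. The Hadamard gate suffices, as does a single rotation with tangent $2^{1/3}$. The Clifford+$T$ gates admit exactly two probability rules, and no finite enlargement of them admits only one.
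\end{quote}

\section{Introduction}\label{intro}

Deutsch (1999) argued that a rational agent who bets on quantum measurements must weigh their outcomes by the Born rule. Answering the criticisms of Barnum \textit{et al.}\ (2000), Wallace (2003) recast the argument as a theorem within the Everett interpretation. It says that a valuation of quantum bets which satisfies five axioms (Physicality, Dominance, Substitutivity, Weak additivity and Zero-sum) is the Born expectation of the payoff. Later versions weaken the decision theory and allow a general utility function (Wallace 2002, 2007, 2010, 2012). For criticism, see Kent (2010) and Mandolesi (2019).

One premise survives all these revisions: the agent has a continuum of operations at her disposal. In Wallace (2010) it appears as the axiom of branching availability, which provides an act for every finite list of weights. Related derivations have similar needs. Short (2023) and Masanes, Galley and M\"uller (2019) work with the whole unitary group. Zurek (2005) uses arbitrary rational splittings and then continuity. Lela (2026) assumes either every binary splitting, or a dense set of them together with continuity.

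The premise is needed because the usual proof cuts branches into pieces of equal amplitude, and traps irrational weights between rational ones. An agent with a fixed stock of devices may be unable to do either. What do the axioms require of her? In particular, since finitely many gates are enough for universal quantum computation, are they enough for the Born rule?

I will answer these questions for every set of gates which includes classical reversible logic and a sign flip. The results are as follows.
\begin{enumerate}
\item Keep three of the five axioms, and replace Weak additivity and Zero-sum by the requirement that there be one bet in which both prizes matter. Then the permissible valuations are exactly those which maximize expected utility with respect to \emph{twisted} weights. These are found by applying a suitable ring homomorphism to the amplitudes before taking squared moduli.
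\item If all gates are available, twisting changes nothing, and the Deutsch--Wallace theorem is recovered.
\item A finite set of gates forces the Born rule if and only if the ratios of its matrix entries generate a number field with no non-trivial embedding in $\C$ that commutes with complex conjugation. Some very small sets pass this test. The standard universal set, Clifford+$T$, fails it, and so does every finite set containing that one.
\end{enumerate}

The proof does not subdivide branches. It shows that the agent's relative probabilities define an absolute value on a field, and then uses Ostrowski's classification of absolute values. Several ingredients are borrowed. The exponent 2 is picked out by an inequality familiar from Lamperti (1958); Aaronson (2004) drew the quantum-mechanical moral for rules already assumed to be power laws. Algebraic conjugation of gates is a known tool in quantum computation (Adleman, DeMarrais and Huang 1997; Amy \textit{et al.}\ 2023). The utility function comes from the theory of bisymmetric means. The nearest precedents I know for studying quantum probability over a countable field are Meyer's (1999) colouring of the rational sphere, and the Gleason-type theorem of Caves \textit{et al.}\ (2004), which covers generalized measurements over the complex rationals. What I claim as new is the classification, and the criterion that follows from it.

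Section \ref{games} defines games and twists, and section \ref{decision} sets out the axioms. Section \ref{proof} proves the classification. Section \ref{alt} gives an alternate form, corresponding to Wallace's variant of Deutsch's theorem. Section \ref{rigid} determines when the Born rule is forced, section \ref{objections} considers objections, and section \ref{conclusion} concludes.

\section{Repertoires and quantum games}\label{games}

Systems will be finite registers of qubits, with a fixed pointer basis $\ket{x}$ labelled by bit strings (\emph{outcomes}). The amplitude of $x$ in the state $\psi$ is written $\psi(x)$, and its \emph{weight} is $|\psi(x)|^2$. States differing by an overall phase are identified.

A \emph{gate} is a unitary matrix on finitely many qubits. It is \emph{branching} if some row (equivalently, some column) has more than one non-zero entry.
\begin{quote}
A \textbf{repertoire} is any set $\mc{R}$ of gates, finite or infinite, which contains NOT, Toffoli, $Z=\mathrm{diag}(1,-1)$, and at least one branching gate.
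\end{quote}
I will call the first three gates \emph{elementary}, and omit them when listing a repertoire. None of them creates superpositions. A repertoire need not contain the inverses or the controlled versions of its members.

A state is \emph{preparable} if it can be reached from $\ket{0}$ by finitely many steps of three kinds: applying a gate of $\mc{R}$ to any chosen qubits, adjoining a qubit in state $\ket{0}$, and removing a qubit in state $\ket{0}$. Tensor products of preparable states are preparable. So is $\pi\psi$, for any preparable $\psi$ and any permutation $\pi$ of the outcomes. Indeed, NOT and Toffoli implement $\ket{x,0}\mapsto\ket{x,\pi x}\mapsto\ket{0,\pi x}$ with work qubits that are returned to $\ket{0}$ (Bennett 1973; Toffoli 1980).
\begin{quote}
A \textbf{game} is a pair $\langle\psi,P\rangle$, where $\psi$ is preparable and $P$ is a real-valued function on its outcomes.
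\end{quote}
To play it is to prepare $\psi$, read the register, and receive $P(x)$ in cash in the branch where $x$ is read. Wallace's games also specify an observable. Here a measurement is a circuit followed by a reading, so the circuit is absorbed into $\psi$ and the eigenvalues into $P$.

We now need one algebraic notion. For each $U\in\mc{R}$ choose a non-zero entry, the \emph{pivot}, and let $\Ut$ be $U$ divided by its pivot. Let $B$ be the subring of $\C$ generated by the entries of all the $\Ut$. Its field of fractions $K$ does not depend on the pivots; I will call it the \emph{amplitude field} of $\mc{R}$.
\begin{quote}
A \textbf{twist} is a choice of pivots together with a unital ring homomorphism $\sigma:B\to\C$ such that:
\begin{itemize}
\item for each $U\in\mc{R}$, the matrix $\sigma(\Ut)$, formed entry by entry, is a positive multiple of a unitary matrix $U^\sigma$;
\item at least one $U^\sigma$ is branching.
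\end{itemize}
\end{quote}
The inclusion map and complex conjugation are always twists, and will be called \emph{trivial}. A twist need not be injective.

Given a preparation of $\psi$, replacing each gate $U$ by $\Ut$ produces a non-zero multiple $\pt$ of $\psi$ with entries in $B$. Put
\begin{equation}
\psi^\sigma=\frac{\sigma(\pt)}{\|\sigma(\pt)\|},\qquad
w^\sigma_\psi(x)=|\psi^\sigma(x)|^2 .
\end{equation}
The $w^\sigma_\psi(x)$ are the \emph{twisted weights}. For a trivial twist they are the ordinary weights.

\begin{quote}
\textbf{Twisting Lemma:} The state $\psi^\sigma$ is well defined, and does not depend on how $\psi$ was prepared. Moreover $\ket{0}^\sigma=\ket{0}$, and
\begin{equation}\label{transport}
(\psi\otimes\phi)^\sigma=\psi^\sigma\otimes\phi^\sigma,\qquad
(\pi\psi)^\sigma=\pi\psi^\sigma,\qquad
(U\psi)^\sigma=U^\sigma\psi^\sigma .
\end{equation}
\end{quote}
\textbf{Proof:} The vector $\sigma(\pt)$ results from running the preparation with the invertible matrices $\sigma(\Ut)$. Since $\sigma(0)=0$, removing a qubit in state $\ket{0}$ discards only zero entries. So $\sigma(\pt)\neq0$.

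If $\pt$ and $\pt'$ come from two preparations of one state, then $\pt(x)\pt'(y)=\pt(y)\pt'(x)$ for all $x,y$. These equations are preserved by $\sigma$, so $\sigma(\pt)$ and $\sigma(\pt')$ are proportional. The identities (\ref{transport}) follow by using the obvious preparations of their left-hand sides, since $\sigma$ fixes NOT and Toffoli. $\Box$

\section{Decision theory}\label{decision}

As in Deutsch's treatment, the agent's preferences are given by a \emph{value function} $\V$. It assigns a real number $\V(\psi,P)$ to each game, and takes the value $c$ when $P$ is the constant $c$. The notation presupposes that two ways of realizing the same game are equally good. This is Wallace's measurement neutrality, which I retain.

There are four axioms.
\begin{description}
\item[Physicality:] \mbox{}\\
(P1) $\V(\psi\otimes\ket{0},P)=\V(\psi,P(\cdot,0))$.\\
(P2) $\V(\pi\psi,P\circ\pi^{-1})=\V(\psi,P)$ for every permutation $\pi$ of the outcomes.\\
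(P3) $\V(U\psi,P)=\V(\psi,P)$ if $U\in\mc{R}$ acts on qubits on which $P$ does not depend.
\item[Dominance:] If $P(x)\geq P'(x)$ for all $x$, then $\V(\psi,P)\geq\V(\psi,P')$.
\item[Substitutivity:] $\V(\psi\otimes\phi,P)=\V(\psi,P')$, where $P'(x)=\V(\phi,P(x,\cdot))$.
\item[Sensitivity:] There are a preparable state $\chi$ and a set $E$ of its outcomes such that the value $M(a,b)$ of the game on $\chi$ paying $a$ on $E$ and $b$ elsewhere is strictly increasing in $a$ and in $b$.
\end{description}

(P1) says that an idle qubit makes no difference, (P2) that relabelling the results makes none, and (P3) that operating on something irrelevant to the payoff makes none. Each is an instance of Wallace's axiom of the same name, since in each case an isometry intertwines the two payoff observables, as his Measurement Equivalence requires. \textbf{Dominance} is unchanged. \textbf{Substitutivity} is the special case of his axiom in which the second game is played on the same state in every branch.

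\textbf{Sensitivity} replaces Weak additivity, $\V(\psi,P+k)=\V(\psi,P)+k$, and Zero-sum, $\V(\psi,-P)=-\V(\psi,P)$. It follows from them whenever the \emph{fair coin} $\chi=(\ket{0}+\ket{1})/\sqrt2$ is preparable. For with $E=\{0\}$, those axioms and (P2) give
\begin{equation}\label{coin}
M(a,b)=M(b,a)=a+b-M(a,b),
\end{equation}
so that $M(a,b)=(a+b)/2$. This is the first step of Deutsch's own proof.

The four axioms already supply utilities and probabilities.
\begin{quote}
\textbf{Representation Theorem:} If $\V$ satisfies the four axioms, there are a continuous, strictly increasing $u:\R\to\R$ and a probability distribution $p_\psi$ for each preparable $\psi$ such that
\begin{equation}\label{rep}
u(\V(\psi,P))=\sum_x p_\psi(x)\,u(P(x)).
\end{equation}
The $p_\psi$ are unique, and $u$ is unique up to positive affine transformations. Furthermore:
\begin{enumerate}
\item[(a)] $p_{\psi\otimes\ket{0}}(x,0)=p_\psi(x)$;
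\item[(b)] $p_{\pi\psi}(\pi x)=p_\psi(x)$;
\item[(c)] if outcomes are written $(z,j)$ and $U\in\mc{R}$ acts on the qubits carrying $j$, then $\sum_j p_{U\psi}(z,j)=\sum_j p_\psi(z,j)$ for each $z$;
\item[(d)] $p_{\psi\otimes\phi}(x,y)=p_\psi(x)\,p_\phi(y)$;
\item[(e)] $\chi$ has at least two outcomes of positive probability.
\end{enumerate}
\end{quote}
(The idea is that two independent games can be evaluated in either order. The proof is in the appendix.)

Two consequences will be used repeatedly. \emph{Outcomes of equal amplitude in one state are equally probable}, by (b) applied to the transposition which exchanges them. And \emph{an outcome of zero amplitude has zero probability}: if $\psi(x)=0$, then $(x,0)$ and $(x,1)$ have equal amplitude in $\psi\otimes\ket{0}$, and the latter has probability zero by (a).

\section{The classification}\label{proof}

The main result is the following.
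\begin{quote}
\textbf{Classification Theorem:} Let $\mc{R}$ be any repertoire. A value function satisfies \textbf{Physicality}, \textbf{Dominance}, \textbf{Substitutivity} and \textbf{Sensitivity} if and only if
\begin{equation}\label{main}
\V(\psi,P)=u^{-1}\Big(\sum_x w^\sigma_\psi(x)\,u(P(x))\Big)
\end{equation}
for some twist $\sigma$ and some continuous, strictly increasing $u:\R\to\R$. The probabilities $w^\sigma$ are the Born weights if and only if $\sigma$ is trivial.
\end{quote}

That (\ref{main}) satisfies the axioms is quickly checked. \textbf{Dominance} is clear. \textbf{Physicality} and \textbf{Substitutivity} follow from the Twisting Lemma and the unitarity of the $U^\sigma$. For \textbf{Sensitivity}, take $\chi=U\ket{j}$, where column $j$ of $U^\sigma$ has at least two non-zero entries, and let $E$ consist of one of the corresponding outcomes.

For the converse, let $p$ be as in the Representation Theorem. Stages \ref{s1}--\ref{s5} construct a twist with $p=w^\sigma$, using only (a)--(e). Stage \ref{s6} proves the theorem's last sentence.

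Let $A$ be the set of complex numbers $r$ for which there are a preparable $\phi$ and outcomes $x',y'$ with $p_\phi(x')>0$ and $\phi(y')=r\phi(x')$. Call $(\phi,x',y')$ a \emph{witness} for $r$.

\begin{stage}\label{s1}
There is a function $f:A\to[0,\infty)$ such that, for every $r\in A$ and every preparable $\psi$,
\begin{equation}\label{ratio}
\psi(y)=r\psi(x)\quad\Longrightarrow\quad p_\psi(y)=f(r)\,p_\psi(x).
\end{equation}
The set $A$ contains $0$ and $1$ and is closed under multiplication, with $f(0)=0$, $f(1)=1$ and $f(rs)=f(r)f(s)$. If $f(r)>0$ then $1/r\in A$.
\end{stage}

Choose a witness for $r$ and put $f(r)=p_\phi(y')/p_\phi(x')$. If $\psi(y)=r\psi(x)$, then $(y,x')$ and $(x,y')$ have equal amplitude in $\psi\otimes\phi$. By (d),
\[
p_\psi(y)\,p_\phi(x')=p_\psi(x)\,p_\phi(y').
\]
This proves (\ref{ratio}), and hence that $f(r)$ does not depend on the witness. The state $\ket{0}$ supplies witnesses for $0$ and $1$. The tensor product of witnesses for $r$ and $s$ is a witness for $rs$, and (d) gives $f(rs)=f(r)f(s)$. If $f(r)>0$, exchanging $x'$ and $y'$ gives a witness for $1/r$.

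\begin{stage}\label{s2}
Each $d\times d$ gate $U\in\mc{R}$ has a pivot and a constant $c>0$ such that, for every $v\in A^d$, we have $\Ut v\in A^d$ and
\begin{equation}\label{conserve}
\sum_i f\big((\Ut v)_i\big)=c\sum_j f(v_j).
\end{equation}
\end{stage}

First note that every $r\in A$ has a witness with $x'\neq y'$. This is automatic unless $r=1$. For $r=1$, take distinct outcomes $a,b$ of $\chi$ with positive probability, and use the outcomes $(a,b)$ and $(b,a)$ of $\chi\otimes\chi$. (This is von Neumann's device for removing the bias of a coin.)

Given $r_1,\ldots,r_m\in A$, form the tensor product $\Psi$ of such witnesses. Let $x_0$ be the outcome with $x'$ in every factor, and let $x_l$ be obtained from it by changing the $l$th factor to $y'$. Then $x_0,\ldots,x_m$ are distinct, $p_\Psi(x_0)>0$, and $\Psi(x_l)=r_l\Psi(x_0)$. By (b), a permutation can move these outcomes to any distinct positions we like.

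Now number the rows and columns of $U$ from $0$, and write $e_j$ for the standard basis vectors. Choose an outcome $i_0$ of positive probability in the state $Ue_0$, and take $U_{i_0 0}$ as pivot. The entries $\Ut_{i0}$ of column $0$ then lie in $A$. Put $c=\sum_i f(\Ut_{i0})$, which is at least $1$.

Given $v\in A^d$, the construction above provides a preparable $\Psi$, with outcomes $(z,j)$ for $0\leq j<d$, having two blocks
\[
\Psi(z_0,\cdot)=\lambda e_0,\qquad \Psi(z_1,\cdot)=\lambda v,
\]
where $q=p_\Psi(z_0,0)>0$. By (\ref{ratio}) these blocks have total probabilities $q$ and $q\sum_j f(v_j)$.

Apply $U$ to the qubits carrying $j$. The blocks become $\lambda Ue_0$ and $\lambda Uv$, and by (c) each keeps its total probability. Let $q'=p_{U\Psi}(z_0,i_0)$. In the first block, (\ref{ratio}) gives $q=cq'$, so $q'>0$. The amplitude of $(z_1,i)$ is now $(\Ut v)_i$ times that of $(z_0,i_0)$. Hence $(\Ut v)_i\in A$, and the second block gives
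\[
q'\sum_i f\big((\Ut v)_i\big)=q\sum_j f(v_j),
\]
which is (\ref{conserve}).

We keep these pivots through Stage \ref{s5}. Taking $v=e_j$ shows that all entries of $\Ut$ lie in $A$, and that the values of $f$ on each column sum to $c$. In particular the gate $Z$ gives $-1\in A$, and $f(-1)=1$ by multiplicativity.

\medskip
Call $r\in A$ \emph{negligible} if $f(r)=0$, and let $N$ be the set of negligible numbers. The axioms allow the agent to disregard some branches of non-zero amplitude, so $N$ may be larger than $\{0\}$.

\begin{stage}\label{s3}
Some row of some $\Ut$ contains two non-negligible entries.
\end{stage}

Suppose that a row of $\Ut$ has a non-negligible entry $a$, and an entry $b$ in another column. For $r,s\in A$, apply Stage \ref{s2} to the vector with $r/a$ and $s$ in those two positions and zeros elsewhere. This gives
\begin{equation}\label{partial}
r+bs\in A,\qquad f(r+bs)\leq c\left(\frac{f(r)}{f(a)}+f(s)\right).
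\end{equation}
In particular, $r+bs$ is negligible whenever $r$ and $s$ are.

Assume that the claim is false. Every column of every $\Ut$ has a non-negligible entry, so by counting there is exactly one in each row and each column. I will deduce, by induction on the preparation, that each $p_\psi$ is concentrated on one outcome. This contradicts (e).

It is true of $\ket{0}$, and by (a) and (b) it is unaffected by adjoining or removing idle qubits. So suppose that $p_\psi$ is concentrated on $(z,j)$, and apply a gate $U$ to the qubits carrying $j$. By (c), all the probability stays in block $z$. Put $v=\psi(z,\cdot)/\psi(z,j)$. Then $v_j=1$ and the other entries of $v$ are negligible.

Let $i$ be any of the $d-1$ rows for which $\Ut_{ij}$ is negligible. The non-negligible entry of that row lies in some column $k\neq j$. Thus $t=(\Ut v)_i$ has the form
\[
t=s+\sum_{l\neq k}b_lv_l,
\]
where $s=\Ut_{ik}v_k$ and all the $b_l=\Ut_{il}$ are negligible. Squaring,
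\[
t^2=s^2+\sum_{l\neq k}b_l\,(sv_l)+\sum_{l\neq k}b_l\,(sv_l)
+\sum_{l,m\neq k}b_l\,(b_mv_lv_m).
\]
Here $s^2$ and every bracketed factor are negligible. Adding the terms one at a time and using (\ref{partial}), we find that $t^2$ is negligible. Since $t\in A$ and $f(t)^2=f(t^2)$, so is $t$.

Thus all entries of $\Ut v$ but one are negligible. The remaining entry is not, by (\ref{conserve}), so it is invertible in $A$. By (\ref{ratio}) its outcome carries all the probability, and the induction is complete.

\begin{stage}\label{s4}
$A$ is a ring, and there is a unital ring homomorphism $\sigma:A\to\C$ with $f(r)=|\sigma(r)|^2$.
\end{stage}

Use (\ref{partial}) with both $a$ and $b$ non-negligible, and with $s/b$ in place of $s$. It shows that $A$ is closed under addition, and that for some constant $C$
\begin{equation}\label{quasi}
f(r+s)\leq C\max\{f(r),f(s)\}\qquad(r,s\in A).
\end{equation}
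Since $-1\in A$, the set $A$ is a ring and $N$ is a proper ideal. Every element outside $N$ is invertible, so $F=A/N$ is a field.

If $m\in N$ then $(r+m)^n-r^n\in N$, so $f(r+m)^n\leq Cf(r)^n$ for all $n$. Hence $f(r+m)\leq f(r)$, and by symmetry the two are equal. So $f$ may be regarded as a function on $F$. We can now apply the following classical result (Artin 1967, chapters 1 and 2).
\begin{quote}
\textbf{Ostrowski's Theorem:} Let $F$ be a field, and let $f:F\to[0,\infty)$ be multiplicative, vanish exactly at $0$, and satisfy (\ref{quasi}) for some $C$. Then either (\ref{quasi}) holds with $C=1$, or $f(r)=|\sigma(r)|^\alpha$ for some field embedding $\sigma:F\to\C$ and some $\alpha>0$.
\end{quote}

By Stage \ref{s3}, some $\Ut$ has two columns $(a_i)$ and $(b_i)$ with $f(a_i)f(b_i)>0$ for at least one $i$. Applying (\ref{conserve}) to the sum and to the difference of the corresponding basis vectors gives
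\begin{equation}\label{para}
\sum_i\big[f(a_i+b_i)+f(a_i-b_i)\big]=4c=2\sum_i\big[f(a_i)+f(b_i)\big].
\end{equation}
If (\ref{quasi}) held with $C=1$, the left-hand side would be at most $2\sum_i\max\{f(a_i),f(b_i)\}$, which is strictly less than the right-hand side. So $f=|\sigma|^\alpha$.

If $\alpha>2$, then for any $\xi,\eta\in\C$, convexity and the parallelogram law give
\[
|\xi+\eta|^\alpha+|\xi-\eta|^\alpha\;\geq\;
2\big(|\xi|^2+|\eta|^2\big)^{\alpha/2}\;\geq\;
2\big(|\xi|^\alpha+|\eta|^\alpha\big),
\]
and the second inequality is strict when $\xi\eta\neq0$. If $\alpha<2$, both inequalities are reversed, with the same strictness. Either case contradicts (\ref{para}), so $\alpha=2$. Composing the embedding with the quotient map $A\to F$ gives the required homomorphism.

\begin{stage}\label{s5}
The restriction of $\sigma$ to $B$ is a twist, and $p=w^\sigma$.
\end{stage}

We have $B\subseteq A$ by Stages \ref{s2} and \ref{s4}. For a gate $U$, let $G=\sigma(\Ut)^\dagger\sigma(\Ut)-cI$. This matrix is Hermitian, and (\ref{conserve}) says that $v^\dagger Gv=0$ for all $v\in\sigma(A)^d$. Taking $v=e_j$ and then $v=e_j+\lambda e_l$, we get $G_{jj}=0$ and $\mathrm{Re}(\lambda G_{jl})=0$ for all $\lambda\in\sigma(A)$. If $\sigma(A)\subseteq\R$, then $G$ is real and $\lambda=1$ gives $G=0$. Otherwise $\lambda=1$ and any non-real $\lambda$ together give $G=0$. So $\sigma(\Ut)/\sqrt{c}$ is unitary. At least one of these unitaries is branching, by Stage \ref{s3}.

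Now let $\psi$ be preparable. By the Twisting Lemma, $\sigma(\pt(x))\neq0$ for some $x$. Then $\pt(x)$ is invertible in $A$, and (\ref{ratio}) gives
\[
p_\psi(y)=\frac{|\sigma(\pt(y))|^2}{|\sigma(\pt(x))|^2}\,p_\psi(x)
\]
for every $y$. As $p_\psi$ sums to one, it equals $w^\sigma_\psi$. This proves (\ref{main}).

\begin{stage}\label{s6}
Let $\sigma$ and $\sigma'$ be any twists with the same pivots, and let $\sigma$ be injective. Then $w^{\sigma'}=w^\sigma$ if and only if $\sigma'$ is $\sigma$ or its complex conjugate.
\end{stage}

The `if' part is clear. For the converse, apply Stages \ref{s1}--\ref{s4} to the Born weights, which satisfy (a)--(e). In that case $N=\{0\}$, so $A$ is a field containing $K$. Hence every $r\in B$ equals $\psi(y)/\psi(x)$ for some preparable $\psi$ with $\psi(x)\neq0$.

The equation $\pt(y)=r\pt(x)$ holds in $B$, so $w^\sigma_\psi(y)=|\sigma(r)|^2w^\sigma_\psi(x)$, and likewise for $\sigma'$. Since $\sigma$ is injective, $w^\sigma_\psi(x)>0$. If the twisted weights agree, it follows that $|\sigma'(r)|=|\sigma(r)|$ for all $r\in B$. Applying this also to $r+1$ shows that $\sigma'(r)$ is $\sigma(r)$ or $\overline{\sigma(r)}$. Each alternative holds on an additive subgroup of $B$, and no group is the union of two proper subgroups. So one alternative holds throughout.

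Taking $\sigma$ to be the inclusion map completes the proof of the theorem. $\Box$

\section{Alternate form of the classification}\label{alt}

Wallace (2003) also proves a variant of Deutsch's theorem, which does without \textbf{Substitutivity} and uses instead
\begin{description}
\item[Additivity:] $\V(\psi,P+P')=\V(\psi,P)+\V(\psi,P')$.
\end{description}
This too has an exact counterpart. The difference is that the agent may now be undecided between twists.

\begin{quote}
\textbf{Classification Theorem (variant form):} Let $\mc{R}$ be any repertoire in which the fair coin is preparable. A value function satisfies \textbf{Physicality}, \textbf{Dominance} and \textbf{Additivity} if and only if
\begin{equation}\label{mix}
\V(\psi,P)=\int_{\mc{T}}\sum_x w_\psi(x)P(x)\,d\mu(w)
\end{equation}
for some Borel probability measure $\mu$ on $\mc{T}$, the set of all families $w^\sigma$ with the topology of pointwise convergence.
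\end{quote}
\textbf{Proof:} The three axioms are preserved by averaging, so (\ref{mix}) satisfies them.

Conversely, an additive monotone function of $P$ is linear, so $\V(\psi,P)=\sum_xp_\psi(x)P(x)$ for probability distributions $p_\psi$. \textbf{Physicality} is then equivalent to (a)--(c). The families satisfying (a)--(c) form a closed convex subset $\mc{C}$ of a product of simplices, and so $\mc{C}$ is compact.

I claim that the extreme points of $\mc{C}$ satisfy (d). (The argument is a standard route to theorems of de Finetti type.) Let $p\in\mc{C}$. Preparing $\phi$ step by step alongside $\psi$, and using (a)--(c), shows that the first marginal of $p_{\psi\otimes\phi}$ is $p_\psi$. Likewise the second is $p_\phi$. Fix $\phi$, and for each $y$ with $p_\phi(y)>0$ define
\[
p^y_\psi(x)=p_{\psi\otimes\phi}(x,y)/p_\phi(y).
\]
These are probability distributions. They inherit (a)--(c) from $p$, because the operations in those conditions leave the second register alone. So $p=\sum_yp_\phi(y)\,p^y$ is a convex combination within $\mc{C}$. If $p$ is extreme then each $p^y$ equals $p$, and (d) follows.

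Any $p\in\mc{C}$ satisfies (e), since (b) gives each outcome of the fair coin probability $1/2$. By Stages \ref{s1}--\ref{s5}, the members of $\mc{C}$ which satisfy (d) are therefore exactly the members of $\mc{T}$. So $\mc{T}$ is closed and contains all extreme points of $\mc{C}$. By the Krein--Milman theorem, every point of $\mc{C}$ is the barycentre of a probability measure on $\mc{T}$ (Phelps 2001, chapter 1). $\Box$

This form also applies outside decision theory. Short (2023) assumes that probabilities depend only on the state, vanish where the amplitude does, and do not pass between sets of worlds which the dynamics leaves uncoupled. These assumptions give (a) and (c) directly, and (b) by the swapping argument of his Lemma 1. So on finite registers his conclusion needs only a repertoire with a fair coin and no non-trivial twist.

\section{Rigid repertoires}\label{rigid}

Call a repertoire \emph{rigid} if all its twists are trivial. By the Classification Theorem and the uniqueness of $p$, \emph{the four axioms force the Born rule exactly when the repertoire is rigid}. Write $R_t$ for the one-qubit rotation with tangent $t$:
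\[
R_t=\frac{1}{\sqrt{1+t^2}}\begin{pmatrix}1&-t\\ t&1\end{pmatrix}.
\]

\begin{quote}
\textbf{Corollary:} Any repertoire which contains $R_t$ for all real $t$ is rigid.
\end{quote}
\textbf{Proof:} Take any value function satisfying the axioms, with $A$ and $\sigma$ as in section \ref{proof}. It is enough to show that this $\sigma$ is trivial. For real $t\neq0$, one of $t$ and $1/t$ is an entry of $\widetilde{R}_t$, and so lies in $A$. Orthogonality of the columns of $\sigma(\widetilde{R}_t)$ makes its image real. It follows that $\sigma$ is real on $A\cap\R$.

Suppose that $\sigma(m)=0$ for some real $m\neq0$. Choose an integer $n$ with $nm^2>1$, and let $y=\sqrt{nm^2-1}$. Then $\sigma(y^2)=-1$, so whichever of $y$ and $1/y$ lies in $A$ is mapped to a real square root of $-1$. This is impossible. So the non-zero elements of $A\cap\R$ are invertible in $A$, and hence $\R\subseteq A$.

A unital ring homomorphism $\R\to\R$ fixes $\Q$ and preserves squares, hence order, and so is the identity. Finally, $A$ is $\R$ or $\C$, and in the second case $\sigma(i)=\pm i$. $\Box$

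This contains the theorem of Deutsch and Wallace for finite-dimensional systems. Take $\mc{R}$ to be all gates. Wallace's Equivalence Theorem reduces each of his games to one of ours, and his axioms imply ours. The probabilities are then the Born weights, and (\ref{coin}) makes $u$ affine.

For finite repertoires the question becomes one of arithmetic.

\begin{quote}
\textbf{Rigidity Theorem:} Let $\mc{R}$ be a finite repertoire with amplitude field $K$.
\begin{enumerate}
\item If $K$ contains a transcendental number, $\mc{R}$ is not rigid.
\item Otherwise $K$ is a number field closed under complex conjugation, and the twists are the restrictions of those embeddings $K\to\C$ which commute with complex conjugation. So $\mc{R}$ is rigid if and only if every such embedding is the inclusion or its conjugate.
\item If $K$ is a number field, and either $K\subseteq\R$ or $i\in K$, the number of distinct probability rules allowed by the four axioms equals the number of embeddings of $K\cap\R$ in $\R$.
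\item If $K$ is a number field, there is an algebraic $t$ such that the four axioms, imposed on $\mc{R}\cup\{R_t\}$, force the Born weights for all states preparable with $\mc{R}$.
\end{enumerate}
\end{quote}
\textbf{Proof:}
\begin{enumerate}
\item Fix pivots. Let $D\subset\R$ be the $\Q$-algebra generated by $\mathrm{Re}\,b$, $\mathrm{Im}\,b$ and $|b|^{-2}$, as $b$ ranges over the non-zero entries of the $\Ut$. The polynomial relations over $\Q$ between these finitely many generators form a finitely generated ideal. A finite system of polynomial equations over $\Q$ with a real solution has a real algebraic solution, by the Tarski--Seidenberg principle (Bochnak, Coste and Roy 1998). So there is a unital homomorphism $\tau$ from $D$ to the real algebraic numbers.

Put $\sigma(x+iy)=\tau(x)+i\tau(y)$ for $x,y\in D$. This homomorphism commutes with conjugation, so it turns $\Ut^\dagger\Ut=cI$ into $\sigma(\Ut)^\dagger\sigma(\Ut)=\tau(c)I$. It sends no non-zero entry to zero. Its restriction to $B$ is therefore a twist. Since $B$ contains a transcendental number and $\sigma(B)$ does not, the twist is non-trivial.

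\item Here $K$ is algebraic and finitely generated, so it is a number field. The ring $\Q B$ is a finite-dimensional domain over $\Q$, so it is a field and equals $K$. Thus every unital homomorphism $B\to\C$ extends uniquely to an embedding of $K$. Embeddings preserve non-zero entries, so the branching condition is automatic.

An invertible matrix $W$ with $W_{jk}=1$ is a multiple of a unitary if and only if
\begin{equation}\label{conj}
\overline{W}=(W^{-1})^{\mathsf T}/(W^{-1})_{kj}.
\end{equation}
Taking $W=\Ut$ shows that $K$ is closed under conjugation. The right-hand side of (\ref{conj}) is a rational function of $W$ over $\Q$, and so commutes with any embedding $\sigma$. Hence $\sigma(\Ut)$ is a multiple of a unitary if and only if $\overline{\sigma(b)}=\sigma(\overline{b})$ for every entry $b$ of $\Ut$. These entries generate $K$, which proves the claim.

It follows that the weights lie in $K\cap\R$, and that
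\begin{equation}\label{galois}
w^\sigma_\psi(x)=\sigma\big(|\psi(x)|^2\big).
\end{equation}

\item Let $L=K\cap\R$. Either $K=L$ or $K=L(i)$. The embeddings in part 2 are then the real embeddings of $L$, extended in the second case by $i\mapsto\pm i$. By (\ref{galois}) the choice of pivots is immaterial, and by Stage \ref{s6} each real embedding gives exactly one rule, different from the others.

\item The real and imaginary parts of the entries of the $\Ut$ generate a real number field $\Q(\gamma)$, which contains $K\cap\R$. Choose rationals $q<\gamma<q'$ such that $[q,q']$ contains no other conjugate of $\gamma$. Put $\beta=\sqrt{(\gamma-q)(q'-\gamma)}$, and choose $t$ with $\Q(t)=\Q(\gamma,\beta)$.

By part 2, any twist $\sigma$ of the enlarged repertoire is real on $\Q(t)$. So $(\sigma(\gamma)-q)(q'-\sigma(\gamma))=\sigma(\beta)^2\geq0$, and $\sigma(\gamma)=\gamma$. Thus $\sigma$ fixes $K\cap\R$, and the result follows from (\ref{galois}). $\Box$
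\end{enumerate}

Here are some examples. Let $H$ be the Hadamard gate, $S=\mathrm{diag}(1,i)$ and $T=\mathrm{diag}(1,e^{i\pi/4})$.
\begin{itemize}
\item $\{H\}$ and $\{H,S\}$ have amplitude fields $\Q$ and $\Q(i)$, and are rigid. The first is already computationally universal (Shi 2003).

\item $\{R_{4/3}\}$ has amplitude field $\Q$, and is rigid. Yet all its weights lie in $\mathbb{Z}[1/5]$. No event has weight $1/2$, so even the first game in Deutsch's proof cannot be played.

\item $\{R_t\}$ with $t=2^{1/3}$ is rigid, since $\Q(2^{1/3})$ has one real embedding. Four gates thus force irrational probabilities, such as $1/(1+2^{2/3})$, with no continuity axiom.

\item The Clifford+$T$ repertoire $\{H,T\}$ has $K\cap\R=\Q(\sqrt2)$, and allows exactly two rules. An agent following the second calculates as if each $T$ were $ZT$. To the outcome $0$ of $HTH\ket{0}$, whose weight is $(2+\sqrt2)/4$, she gives probability $(2-\sqrt2)/4$.

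\item \emph{No finite repertoire containing $T$ is rigid.} By part 1 we may suppose that $K$ is a number field. It contains $i$ and $\sqrt2$, so $K\cap\R$ has even degree. Non-real embeddings come in pairs, so the number of real embeddings is even. There is at least one, and hence at least two. Part 4 can thus settle the probabilities for the old gates only by leaving those for the new one ambiguous.
\end{itemize}

\section{Objections}\label{objections}

Three objections suggest themselves:
\begin{enumerate}
\item The twisted rules survive only because the axioms have been weakened.
\item \textbf{Sensitivity} ought to be dispensable.
\item No reasonable agent would follow a twisted rule.
\end{enumerate}

The first is answered by (\ref{galois}). When $K$ is a number field and $u$ is linear, the twisted value of a game is $\sum_c c\,\sigma(W(c))$, where $W(c)$ is the total Born weight of payoff $c$. Games with the same weights therefore have the same value, which by Wallace's Equivalence Theorem is the full content of his Physicality. His Substitutivity also holds, since the weights of a compound game are sums of products of the weights of its parts. So do Dominance, Additivity, Weak additivity and Zero-sum. The second Clifford+$T$ agent obeys all the axioms of Wallace (2003) in all the games she can play.

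As to the second, an agent who values each game at its worst payoff of non-zero amplitude satisfies the other three axioms, for any repertoire. Nor can Weak additivity and Zero-sum replace \textbf{Sensitivity} in the absence of a fair coin. In the repertoire $\{R_{4/3}\}$, every gate has entries in $\mathbb{Z}[1/5]$ and reduces modulo 2 to a permutation matrix. So each circuit produces exactly one amplitude with odd numerator. Two circuits for the same state agree up to sign, and hence pick out the same branch. An agent who cares only about that branch satisfies the other three axioms, together with Weak additivity and Zero-sum. (The parity device is that of Godsil and Zaks, used by Meyer (1999).)

The third objection has force, but it appeals to a further premise. Suppose that some outcome has twisted weight different from its weight. Repeat the experiment many times, and consider the event that the relative frequency lies close to the twisted weight. By the law of large numbers, this event has weight tending to 0 and twisted probability tending to 1. So the principle that sufficiently low weight means low probability excludes every non-trivial twist. But that principle is itself a quantitative link between weight and probability, of the kind the decision-theoretic programme set out to derive.

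Alternatively one may hold, with Wallace (2010), that an agent should have consistent preferences over acts which she will never be offered. Nothing here conflicts with his theorem, whose richness axioms a finite repertoire does not meet. The results above say how much that reply must assume. For a rigid repertoire it is unnecessary. For any other finite repertoire with algebraic amplitude field, it is enough to contemplate one more rotation.

\section{Conclusion}\label{conclusion}

The Born rule, together with expected-utility maximization, follows from:
\begin{enumerate}
\item Measurement neutrality, and the three instances (P1)--(P3) of Physicality.
\item Dominance, and Substitutivity for independent games.
\item The existence of one bet in which both prizes matter.
\item A rigid repertoire, which may consist of just four gates.
\end{enumerate}
Given the first three premises, the fourth is necessary as well as sufficient. Where it fails, the remaining possibilities are exactly the twisted rules.

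I have not defended measurement neutrality, nor argued that decision theory is the right way to understand probability in a branching universe. The result concerns what those assumptions deliver once granted. For every repertoire they deliver the squared modulus of an amplitude. Whether it must be the physical amplitude, rather than an algebraic conjugate, depends on the arithmetic of the agent's devices.

\section*{Appendix: proof of the Representation Theorem}

We use the following result, proved by Kiss and Okamura (2026) and by Burai, Kiss and Szokol (2026).\footnote{The continuous case is due to Acz\'el (1948), and the symmetric case without continuity to Burai, Kiss and Szokol (2021). The result is not needed for section \ref{alt}, or when (\ref{coin}) already gives the form of $M$.}
\begin{quote}
\textbf{Theorem (bisymmetric means):} Let $M:\R^2\to\R$ be strictly increasing in each variable, with $M(a,a)=a$ and
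\[
M(M(a,b),M(c,d))=M(M(a,c),M(b,d)).
\]
Then $u(M(a,b))=t\,u(a)+(1-t)\,u(b)$ for some $t\in(0,1)$ and some continuous, strictly increasing $u:\R\to\R$.
\end{quote}

\noindent\textbf{Existence:} Exchanging two registers is a permutation of outcomes. So \textbf{Substitutivity} and (P2) give
\begin{equation}\label{fubini}
\V\big(\psi,\,x\mapsto\V(\phi,P(x,\cdot))\big)=
\V\big(\phi,\,y\mapsto\V(\psi,P(\cdot,y))\big).
\end{equation}
Take $\psi=\phi=\chi$, with payoffs $a,b,c,d$ on the four products of $E$ and its complement. Then (\ref{fubini}) is the bisymmetry equation for the function $M$ of \textbf{Sensitivity}. Let $u$ and $t$ be given by the theorem above, and let $J=u(\R)$, an open interval.

Fix $\psi$. For a $J$-valued function $q$ on its outcomes, put $\Phi(q)=u(\V(\psi,u^{-1}\circ q))$. Apply (\ref{fubini}) with $\phi=\chi$, paying $u^{-1}(q(x))$ if $y\in E$ and $u^{-1}(q'(x))$ otherwise. This gives
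\begin{equation}\label{taffine}
\Phi(tq+(1-t)q')=t\,\Phi(q)+(1-t)\,\Phi(q').
\end{equation}
Writing $m=(q+q')/2$, we have the identity of Dar\'oczy and P\'ales (1987):
\begin{equation}\label{dp}
m=t\,[\,tm+(1-t)q\,]+(1-t)\,[\,tq'+(1-t)m\,].
\end{equation}
Applying $\Phi$, expanding by (\ref{taffine}) and dividing by $2t(1-t)$, we find $\Phi(m)=(\Phi(q)+\Phi(q'))/2$.

By \textbf{Dominance}, $\min q\leq\Phi(q)\leq\max q$. A locally bounded function which preserves midpoints on an open convex subset of Euclidean space is affine. Since $\Phi$ is also monotone and fixes constants, $\Phi(q)=\sum_xp_\psi(x)q(x)$ for a probability distribution $p_\psi$. This is (\ref{rep}).

Substituting (\ref{rep}) into (P1), (P2), (P3) and \textbf{Substitutivity}, and comparing coefficients, gives (a), (b), (c) and (d) respectively. Finally $p_\chi(E)=t$, which gives (e).

\medskip
\noindent\textbf{Uniqueness:} Let $(u',p')$ be another representation, and put $g=u'\circ u^{-1}$ and $t'=p'_\chi(E)$. By \textbf{Sensitivity}, $0<t'<1$. The two expressions for $M$ give
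\[
g(ta+(1-t)b)=t'g(a)+(1-t')g(b)\qquad(a,b\in J).
\]
Applying $g$ to (\ref{dp}), read as an identity between numbers, shows as before that $g$ preserves midpoints. Being continuous and increasing, it is a positive affine map. Comparing coefficients in (\ref{rep}) now gives $p'=p$. $\Box$

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Aaronson, S. (2004). Is quantum mechanics an island in theoryspace? arXiv:quant-ph/0401062.
\item Acz\'el, J. (1948). On mean values. \emph{Bulletin of the American Mathematical Society} 54, 392--400.
\item Adleman, L., J. DeMarrais and M.-D. Huang (1997). Quantum computability. \emph{SIAM Journal on Computing} 26, 1524--1540.
\item Amy, M., M. Crawford, A. N. Glaudell, M. L. Macasieb, S. S. Mendelson and N. J. Ross (2023). Catalytic embeddings of quantum circuits. arXiv:2305.07720.
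\item Artin, E. (1967). \emph{Algebraic Numbers and Algebraic Functions}. Gordon and Breach.
\item Barnum, H., C. M. Caves, J. Finkelstein, C. A. Fuchs and R. Schack (2000). Quantum probability from decision theory? \emph{Proceedings of the Royal Society A} 456, 1175--1182.
\item Bennett, C. H. (1973). Logical reversibility of computation. \emph{IBM Journal of Research and Development} 17, 525--532.
\item Bochnak, J., M. Coste and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\item Burai, P., G. Kiss and P. Szokol (2021). Characterization of quasi-arithmetic means without regularity condition. arXiv:2107.07391.
\item Burai, P., G. Kiss and P. Szokol (2026). Constructive algebraic methods for bisymmetric means. arXiv:2611.10021.
\item Caves, C. M., C. A. Fuchs, K. Manne and J. M. Renes (2004). Gleason-type derivations of the quantum probability rule for generalized measurements. \emph{Foundations of Physics} 34, 193--209.
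\item Dar\'oczy, Z. and Z. P\'ales (1987). Convexity with given infinite weight sequences. \emph{Stochastica} 11, 5--12.
\item Deutsch, D. (1999). Quantum theory of probability and decisions. \emph{Proceedings of the Royal Society A} 455, 3129--3137.
\item Kent, A. (2010). One world versus many. In S. Saunders, J. Barrett, A. Kent and D. Wallace (eds.), \emph{Many Worlds?} Oxford University Press. arXiv:0905.0624.
\item Kiss, G. and K. Okamura (2026). On regularity-free characterization of bisymmetric means. arXiv:2611.23300.
\item Lamperti, J. (1958). On the isometries of certain function-spaces. \emph{Pacific Journal of Mathematics} 8, 459--466.
\item Lela, M. (2026). The Born rule as the unique refinement-stable induced weight on robust record sectors. arXiv:2603.24619.
\item Mandolesi, A. L. G. (2019). Analysis of Wallace's proof of the Born rule in Everettian quantum mechanics II: concepts and axioms. \emph{Foundations of Physics} 49, 24--52.
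\item Masanes, L., T. D. Galley and M. P. M\"uller (2019). The measurement postulates of quantum mechanics are operationally redundant. \emph{Nature Communications} 10, 1361.
\item Meyer, D. A. (1999). Finite precision measurement nullifies the Kochen--Specker theorem. \emph{Physical Review Letters} 83, 3751--3754.
\item Phelps, R. R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd edition. Springer.
\item Shi, Y. (2003). Both Toffoli and controlled-NOT need little help to do universal quantum computing. \emph{Quantum Information and Computation} 3, 84--92.
\item Short, A. J. (2023). Probability in many-worlds theories. \emph{Quantum} 7, 971. arXiv:2106.16145.
\item Toffoli, T. (1980). Reversible computing. In \emph{Automata, Languages and Programming}, 632--644. Springer.
\item Wallace, D. (2002). Quantum probability and decision theory, revisited. arXiv:quant-ph/0211104.
\item Wallace, D. (2003). Everettian rationality: defending Deutsch's approach to probability in the Everett interpretation. \emph{Studies in History and Philosophy of Modern Physics} 34, 415--439.
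\item Wallace, D. (2007). Quantum probability from subjective likelihood: improving on Deutsch's proof of the probability rule. \emph{Studies in History and Philosophy of Modern Physics} 38, 311--332.
\item Wallace, D. (2010). How to prove the Born rule. In S. Saunders, J. Barrett, A. Kent and D. Wallace (eds.), \emph{Many Worlds?} Oxford University Press. arXiv:0906.2718.
\item Wallace, D. (2012). \emph{The Emergent Multiverse}. Oxford University Press.
\item Zurek, W. H. (2005). Probabilities from entanglement, Born's rule $p_k=|\psi_k|^2$ from envariance. \emph{Physical Review A} 71, 052105.
\end{list}

\end{document}
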